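\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
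\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\im}{im}

\title{A sharp bound for the Chow rings of moduli spaces of pointed trigonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\T_{g,n}$ be the Hurwitz space of genus $g$ triple covers of $\pp^1$ with $n$ marked points. For every $g\geq 2$, we prove that its rational Chow ring is generated by tautological divisors when $n\leq 2g+7$ and has uncountable dimension when $n\geq 2g+8$. In particular, the Chow ring is tautological exactly when the space is unirational. The main tool is an $\mathfrak{sl}_2$ commutation relation between two correspondences that change the genus.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about a moduli space of pointed curves is whether its rational Chow ring is generated by tautological classes; see \cite{survey} for a survey. Canning and Larson approach this question for $\M_{g,n}$ through the stratification by gonality, which leads to Hurwitz spaces with marked points. For the hyperelliptic locus $\H_{g,n}$, they show that the Chow ring is tautological when $n\leq 2g+6$ \cite[Corollary 1.5]{CLhyp}. They also suggest that birational geometry should predict how far such results extend: the Chow ring ought to remain accessible for as long as the space is rational.

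We settle the question for trigonal curves of every genus. Let $\T_{g,n}$ be the stack of degree $3$ maps $\alpha\colon C\to\pp^1$, up to automorphisms of the target, where $C$ is a smooth connected curve of genus $g$ with $n$ distinct marked points. Write $\T_g=\T_{g,0}$. The following was known.
\begin{itemize}
\item The ring $A^*(\T_g)$ is generated by one divisor class (Patel--Vakil \cite{PV}, Canning--Larson \cite[Theorem 1.1]{CLhur}).
\item The ring $A^*(\T_{g,n})$ is tautological for $n\leq g+7$ (Canning--Larson \cite{CLstable}).
\item The space $\T_{g,n}$ is unirational for $n\leq 2g+7$, because a general trigonal curve moves in a linear system of that dimension on a Hirzebruch surface.
\end{itemize}
The proofs in \cite{CLhyp,CLstable} need \emph{every} configuration of marked points to impose independent conditions on a linear system. This fails at $n=g+8$, for the points cut out on $C$ by an anticanonical curve of the surface. About half of the unirational range is therefore out of reach of that method.

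\subsection{Statement of results}
Let $\pi\colon P\to\T_g$ be the universal target and let $E=(\alpha_*\O_C/\O_P)^\vee$. Set $z=-\frac12c_1(\omega_\pi)$ and $a=\pi_*(c_1(E)\cdot z)$. Let $z_i$ be the pullback of $z$ along the image of the $i^{\text{th}}$ marked point, and let $\psi_i$ be the usual cotangent class.

\begin{thm}\label{main}
If $g\geq 2$ and $n\leq 2g+7$, then $A^*(\T_{g,n})$ is generated by the divisor classes $a,z_1,\ldots,z_n,\psi_1,\ldots,\psi_n$.
\end{thm}

With one more point, the Chow ring is no longer finitely generated.

\begin{thm}\label{sharp}
Let $g\geq 2$. Every smooth projective model of $\T_{g,2g+8}$ has a nonzero holomorphic form of top degree $4g+9$. If $n\geq 2g+8$, then $A^{4g+9}(U)$ has uncountable dimension for every nonempty open substack $U\subseteq\T_{g,n}$.
\end{thm}

When $g=3$, the space $\T_{3,14}$ is birational to $\M_{3,15}$, and the existence of such a form was known \cite{CFG}.

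Let $\T^s_{g,n}\subset\T_{g,n}$ be the locus where the cover is simply branched and no marked point lies over a branch point. The two theorems give the following classification.

\begin{cor}\label{tfae}
For $g\geq 2$, the following are equivalent:
\begin{enumerate}
\item $n\leq 2g+7$;
\item $\T_{g,n}$ is unirational;
\item $A^*(\T_{g,n})$ is generated by $a$, the $z_i$ and the $\psi_i$;
\item $A^*(\T_{g,n})$ is countable;
\item $A^*(\T^s_{g,n})=\qq$.
\end{enumerate}
\end{cor}

There is also a consequence for the moduli space of all curves.

\begin{cor}\label{mgn}
Let $g\geq 3$. If $n\leq 2g+7$, then every class on $\M_{g,n}\smallsetminus\H_{g,n}$ supported on the trigonal locus is tautological. If $n\leq 2g+6$, then every class on $\M_{g,n}$ supported on curves of gonality at most $3$ is tautological.
\end{cor}

Our proof of Theorem \ref{main} does not analyze the configurations that impose dependent conditions. Instead we change the genus. Gluing two points in a fiber of $\alpha$ produces a triple cover of arithmetic genus $g+1$. This gives an operator $\up$ on Chow groups, whose transpose $\dn$ removes a node. On the classes that involve all $n$ marked points, we show that
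\[
\dn\up-\up\dn=3(2g+8-n).
\]
When the right side is positive, a class $v$ on the locus of smooth curves can be recovered from $\dn^k\up^kv$. For large $k$, the class $\up^kv$ lives in a genus so high that the marked points do impose independent conditions, so it is tautological.

\begin{rem}
Computing the commutator of two correspondences by a dimension count and one intersection number is a technique of Nakajima \cite{Nakajima}. It has been applied to spaces of quasimaps \cite{FK,KO} and to Hilbert schemes of singular curves \cite{Rennemo}. Our correspondence is the geometric form of the dictionary between subrings and overrings of cubic rings used by Bhargava, Shankar and Tsimerman \cite{BST}. Stacks of covers with colliding branch points were studied by Deopurkar \cite{Deopurkar}.
\end{rem}

\begin{rem}
We do not determine the relations among the generators in Theorem \ref{main}. We also do not treat covers of degree $4$ or $5$, for which the vanishing behind Proposition \ref{large} fails.
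\end{rem}

\subsection{Structure of the paper}
Section \ref{stacks} introduces smooth stacks of singular triple covers with marked fibers and finds generators for their Chow rings in large genus. Section \ref{node} constructs $\up$ and $\dn$ and computes their commutator. Theorem \ref{main} and Corollary \ref{mgn} are deduced in Section \ref{gens}. Theorem \ref{sharp} and Corollary \ref{tfae} are proved in Section \ref{forms}.

\subsection{Notations and Conventions}
The ground field is $\cc$, and Chow groups have rational coefficients. We write $\pp E=\Proj\Sym E$ and $y_+=\max(y,0)$. As in \cite{CLhur}, we divide by $\SL_2$ in place of $\operatorname{Aut}\pp^1$, which does not change rational Chow groups. Then $z=c_1(\O_P(1))$, and the diagonal of $P\times P$ has class $z_1+z_2$. We use intersection theory on quotient stacks as in \cite{EG} and refined intersection products as in \cite[Chapter 8]{Fulton}.

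\section{Triple covers with marked fibers}\label{stacks}

\subsection{Binary cubic forms}
For a rank $2$ vector bundle $E$ on a scheme $P$, put
\[V(E)=\Sym^3E\otimes\det E^\vee.\]
Finite flat maps $\alpha\colon C\to P$ of degree $3$ are equivalent to pairs $(E,f)$ with $f\in H^0(V(E))$, where $E=(\alpha_*\O_C/\O_P)^\vee$ \cite{Miranda,BV}. The branch divisor is the zero locus of $\disc f\in H^0((\det E)^{\otimes 2})$. The form $f$ cuts out a subscheme $\Gamma_f\subset\pp E$. Over the locus where $f\neq 0$, we have $\Gamma_f=C$ and $\O(1)|_C=\omega_{C/P}$.

When $P=\pp^1$, the curve $C$ has arithmetic genus $\deg E-2$. It is integral exactly when $f$ is irreducible over the function field. If it is smooth, then $f$ is nowhere zero.

Fix $m\geq 0$, and let $\mathrm{Conf}_m$ be the space of $m$ distinct ordered points of $\pp^1$. To work $\SL_2$-equivariantly, we use the base
\[S=(\mathrm{Conf}_m\times\{\text{surjections }\cc^\ell\to\cc^2\})/\SL_2,\qquad \ell\gg 0.\]
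This is a smooth variety carrying a $\pp^1$-bundle $\pi\colon P\to S$ with disjoint sections $x_1,\ldots,x_m$. Let $Q_g\to S$ be the stack of integral triple covers of the fibers of $\pi$ that have arithmetic genus $g$. Put $N_g=\dim S+2g+4$.

\begin{lem}\label{smooth}
The stack $Q_g$ is Deligne--Mumford and smooth over $S$, of dimension $N_g$. For any effective relative divisor $D\subset P$, possibly defined after a base change, restriction to $D$ is a smooth map from $Q_g$ to the stack of triple covers of $D$. The same holds for the larger stack of covers with $\disc f\not\equiv0$.
\end{lem}
\begin{proof}
Deformations of $(E,f)$ are governed by the complex $[\End E\to V(E)]$ in degrees $-1$ and $0$. A binary cubic with distinct roots has finite stabilizer in $\GL_2$, so the differential is generically an isomorphism. The complex is therefore quasi-isomorphic to its cokernel $\N$, a torsion sheaf of length $\deg V(E)=2g+4$. Hence there are no infinitesimal automorphisms, and the tangent space is $H^0(\N)$. Obstructions to deforming with a prescribed restriction to $D$ lie in $H^1(\N(-D))=0$.
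\end{proof}

Thus the jets of $f$ at distinct points vary independently in $Q_g$. In particular, near a node the universal curve has an equation
\begin{equation}\label{nodal}
y^2=(x-w)^2+\varepsilon,
\end{equation}
and the functions $w,\varepsilon$ attached to the various nodes are part of a coordinate system on $Q_g$ over $S$.

\subsection{Marked fibers}
Fix a decomposition $\{1,\ldots,m\}=I\sqcup J$.

\begin{definition}
A \emph{marking} of $(E,f)\in Q_g$ consists of
\begin{enumerate}
\item for each $i\in I$, a point $p_i\in\pp E_{x_i}$ at which $f$ vanishes;
\item for each $j\in J$, an ordered triple $p_{j1},p_{j2},p_{j3}\in\pp E_{x_j}$ such that $f(x_j)$ vanishes on the divisor $p_{j1}+p_{j2}+p_{j3}$.
\end{enumerate}
Let $X_g\to Q_g$ be the stack of covers with a marking.
\end{definition}

The cubics with a chosen root form a rank $3$ vector bundle over $\pp^1$. The cubics with an ordered triple of roots form a line bundle over $(\pp^1)^3$. Both are smooth of dimension $4$, so Lemma \ref{smooth} shows that $X_g$ is smooth of dimension $N_g$. The map $X_g\to Q_g$ is projective. It is finite and flat where all the $f(x_i)$ are nonzero, and \'etale where no $x_i$ is a branch point.

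The group $\Sigma=(S_3)^J$ acts on $X_g$ by reordering. The \emph{sign part} of a representation of $\Sigma$ is the subspace on which every factor acts by the sign character. Let
\[M_g\subseteq A^*(X_g)\]
be the sign part. If $J=\varnothing$, then $M_g=A^*(X_g)$.

\begin{lem}\label{sign}
Let $T\to Q_g$ be a morphism of finite type, and let $T'\subseteq T$ be the locus where no $x_j$ with $j\in J$ is a branch point. Then restriction to $X_g\times_{Q_g}T'$ is injective on the sign part of $A_*(X_g\times_{Q_g}T)$.
\end{lem}
\begin{proof}
By excision, it suffices to show that the Chow groups of the locus $\disc f(x_j)=0$ have no sign part. Where $f(x_j)\neq0$, two of the points $p_{j1},p_{j2},p_{j3}$ coincide, so every subvariety is fixed by a transposition. The locus $f(x_j)=0$ is a $(\pp^1)^3$-bundle. Its Chow groups are spanned by classes from the base times squarefree monomials in the three hyperplane classes. Each such monomial is again fixed by a transposition.
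\end{proof}

\subsection{Generators in large genus}
On the $\pp^1$-bundle over $X_g$, write
\[c_1(E)=a+(g+2)z,\qquad c_2(E)=a_2+a_2'z,\qquad z^2=c,\]
with $a,a_2,a_2',c\in A^*(X_g)$. Put $z_i=x_i^*z$ and $\zeta_i=p_i^*c_1(\O_{\pp E}(1))$. If $J=\varnothing$, let $R_g\subseteq M_g$ be the subring generated by $a,a_2,a_2',c$, the $z_i$ and the $\zeta_i$. If $J\neq\varnothing$, set $R_g=0$.

\begin{prop}\label{large}
If $g+2\geq 3m$, then $M_g=R_g$.
\end{prop}
\begin{proof}
Let $\B$ be the stack over $S$ parametrizing a rank $2$ bundle $E$ of degree $g+2$ together with the points $p_i$ and $p_{jk}$, but no form. The conditions that these points impose on a form are linear. They define a locally free subsheaf
\[V(E)(-x_1-\cdots-x_m)\subseteq V'\subseteq V(E).\]
We claim that $H^1(V')=0$ at every point in the image of $X_g\to\B$.

Write $E=\O(e_1)\oplus\O(e_2)$ with $e_1\leq e_2$, so that
\[V(E)=\O(2e_1-e_2)\oplus V'',\qquad V''=\O(e_1)\oplus\O(e_2)\oplus\O(2e_2-e_1).\]
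Let $f\in H^0(V')$ be irreducible. Its component in $\O(2e_1-e_2)$ is nonzero, since otherwise $f$ has a linear factor. Hence the line bundle $V'/(V'\cap V'')$ has a nonzero section, and its $H^1$ vanishes. We also obtain $2e_1\geq e_2$, so $e_1\geq(g+2)/3\geq m$. Thus $V''(-\sum x_i)$ has no $H^1$. It has finite colength in $V'\cap V''$, so $H^1(V'\cap V'')=0$. This proves the claim.

It follows that $X_g$ is open in a vector bundle over an open substack of $\B$, so $A^*(\B)\to A^*(X_g)$ is surjective. If $J\neq\varnothing$, then $\B$ is a $(\pp^1)^3$-bundle, and $A^*(\B)$ has no sign part, as in Lemma \ref{sign}. Suppose $J=\varnothing$. The Chow ring of the stack of rank $2$ bundles on $\pp^1$-bundles is generated by $a,a_2,a_2',c$ \cite{Larson}. The stack $\B$ is open in a tower of vector and projective bundles over it, and the additional generators are the $z_i$ and $\zeta_i$.
\end{proof}

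\section{Adding and removing a node}\label{node}

\subsection{The correspondence}
Let $E\subset E'$ be rank $2$ bundles on $\pp^1$ whose quotient has length $1$ and is supported at $w$. Choose a local equation $s$ for $w$ and a local basis $u,v$ of $E$ such that $u/s,v$ is a basis of $E'$. A rational section $f$ of $V(E)$ is also a rational section $f'$ of $V(E')$. If
\[f=(f_0u^3+f_1u^2v+f_2uv^2+f_3v^3)/(u\wedge v),\]
then the coefficients of $f'$ are $(s^2f_0,\,sf_1,\,f_2,\,f_3/s)$. Let $q\in\pp E$ be the point $s=u=0$, and let $q'\in\pp E'$ be the point $s=v=0$. The pair $(E,q)$ determines $(E',q')$, and conversely. From the coefficients we read off three facts.
\begin{enumerate}
\item[(Z.1)] If $f$ is regular, then $f'$ is regular if and only if $q\in\Gamma_f$.
\item[(Z.2)] If $f'$ is regular, then $f$ is regular if and only if $q'$ is a singular point of $\Gamma_{f'}$.
\item[(Z.3)] If both are regular, then $f'(w)=0$ if and only if $q$ is a singular point of $\Gamma_f$.
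\end{enumerate}

Let $Z_g$ be the stack of such inclusions with $(E,f)\in Q_g$ and $(E',f')\in Q_{g+1}$. The calculation above is valid in families. By (Z.1), the map $Z_g\to Q_g$ is the universal divisor $\Gamma_f$, so it is flat and projective of relative dimension $1$. By (Z.2), the map $Z_g\to Q_{g+1}$ is the relative singular locus of $\Gamma_{f'}$. It is therefore projective, and its image $\Delta$ is the locus of singular covers. Since $\dim Z_g=N_{g+1}-1$, the smooth covers are dense.

Suppose that $C=\Gamma_f$ is smooth. By (Z.3), the new cover is $C_q=\Gamma_{f'}$. The elementary transformation $\pp E\dashrightarrow\pp E'$ induces the normalization map $\nu_q\colon C\to C_q$. This map collapses the degree $2$ divisor
\[D_q=\alpha^*\alpha(q)-q\]
to the only singular point of $C_q$, which is a node or a cusp.

When $w$ is not one of the $x_i$, markings of $(E,f)$ and of $(E',f')$ are the same thing. Let
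\[\tilde Z_g\subseteq X_g\times_{Q_g}Z_g\times_{Q_{g+1}}X_{g+1}\]
be the closure of the locus where $w\notin\{x_1,\ldots,x_m\}$ and the two markings agree. It has pure dimension $N_g+1$, with projective maps $\beta_-$ and $\beta_+$ to the smooth stacks $X_g$ and $X_{g+1}$.

\begin{definition}
Define $\up\colon M_g\to M_{g+1}$ and $\dn\colon M_{g+1}\to M_g$ by
\[\up v=\beta_{+*}(\beta_-^*v\cap[\tilde Z_g]),\qquad \dn v=\beta_{-*}(\beta_+^*v\cap[\tilde Z_g]).\]
\end{definition}

These formulas make sense on the full Chow groups. They preserve sign parts because they commute with $\Sigma$. Every class in the image of $\up$ is supported on singular covers.

\begin{lem}\label{taut}
We have $\dn R_{g+1}\subseteq R_g$.
\end{lem}
\begin{proof}
We may assume $J=\varnothing$. Consider the tower $\pp E\to P\to X_g$, on which $q$ varies, and put $\zeta=c_1(\O_{\pp E}(1))$. Let $R'=R_g[z,\zeta]\subseteq A^*(\pp E)$. By the projective bundle formula, $R'$ pushes forward into $R_g$. The stack $\tilde Z_g$ maps birationally onto $\Gamma_f\subset\pp E$, whose class $3\zeta-c_1(E)$ lies in $R'$.

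The quotient $E'/E$ is a line bundle on the graph of $w$, with first Chern class $c_1(E)-\zeta+2z$. By Grothendieck--Riemann--Roch, all the generators of $R_{g+1}$ other than its classes $\zeta_i$ pull back to classes coming from $R'$. Denote the pullbacks of these remaining generators by $\zeta_i'$.

On $\tilde Z_g$, the composition $E'(-w)|_{x_i}\to E|_{x_i}\to\O(1)|_{p_i}$ factors through the quotient line bundle defined by $p_i'$, because it does so generically. Locally $E'(-w)$ has basis $u,sv$, so this composition vanishes exactly where $q=p_i$. Therefore
\[\zeta_i'=\zeta_i+z+z_i-[G_i],\]
where the Cartier divisor $G_i$ is the preimage of the section $\{q=p_i\}$. Over the general point of that section, $\tilde Z_g\to\Gamma_f$ is an isomorphism, with inverse given by $\nu_q$. Hence $[G_i]$ pushes forward to the class of the section, which is
\[(z+z_i)(\zeta+\zeta_i-c_1(E))\in R'.\]

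Each $\zeta_i'$ satisfies a monic quadratic equation over the other generators, so only squarefree monomials in the $\zeta_i'$ need to be considered. The $G_i$ are pairwise disjoint, so each nonzero term in the expansion of such a monomial contains at most one $[G_i]$. The projection formula completes the proof.
\end{proof}

\subsection{Correspondences are determined generically}
For $r=0,1,2$, let $Z^r$ be the $r^{\text{th}}$ fiber power of $Z_g$ over $Q_g$. It has pure dimension $N_g+r$. We attach an ordered pair of covers to each point of $Z^r$:
\[(f,f)\text{ if }r=0,\qquad (f,f')\text{ if }r=1,\qquad (f_1',f_2')\text{ if }r=2.\]
Let $Y^r\to Z^r$ parametrize a marking of each of the two covers. The group $\Sigma\times\Sigma$ acts on $Y^r$.

\begin{lem}\label{generic}
A class in the sign part of $A_{N_g+r}(Y^r)$ that vanishes over a dense open substack of $Z^r$ is zero.
\end{lem}
\begin{proof}
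By Lemma \ref{sign}, we may discard the locus where one of the two covers is branched over some $x_j$ with $j\in J$. The fiber of $Y^r\to Z^r$ then has dimension at most $2k$, where $k$ is the number of $i\in I$ such that one of the two forms vanishes at $x_i$. By (Z.3), each such $i$ is of one of two kinds.
\begin{itemize}
\item We have $f(x_i)=0$. This is a codimension $4$ condition on $Q_g$.
\item We have $f(x_i)\neq0$, the curve $\Gamma_f$ has a singular point over $x_i$, and one of the $r$ chosen points of $\Gamma_f$ is this singular point. This is a codimension $2$ condition on $Q_g$, and it fixes one coordinate in the fiber $(\Gamma_f)^r$.
\end{itemize}
The conditions on $Q_g$ for different $i$ are independent by Lemma \ref{smooth}, and different indices fix different coordinates. So the locus with a given value of $k$ has codimension at least $3k$ in $Z^r$. It follows that the preimage of a nowhere dense closed substack of $Z^r$ has dimension less than $N_g+r$.
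\end{proof}

For $i\in I$, let $\rho_i$ be the map from $X_g$ that forgets $p_i$ but keeps $x_i$. It is projective and generically finite of degree $3$, with smooth target. Hence
\[\epsilon_i=\tfrac13\rho_i^*\rho_{i*}\]
is an idempotent operator on $M_g$.

\begin{cor}\label{commute}
The operators $\epsilon_i$ commute with one another and with $\up$.
\end{cor}
\begin{proof}
The compositions in question are induced by classes in $A_{N_g}(Y^0)$ and $A_{N_g+1}(Y^1)$. The operators they induce on sign parts depend only on the sign parts of these classes. Generically, $\epsilon_i$ averages over the three choices of $p_i$ and $\up$ leaves the marking unchanged. Now apply Lemma \ref{generic}.
\end{proof}

\subsection{The commutator}
We need one intersection number.

\begin{lem}\label{degree}
Let $C\to\pp^1$ be a smooth connected triple cover of genus $g\geq1$. The divisor $\Delta\subset Q_{g+1}$ has degree $6g+24$ on the family $\{C_q\}_{q\in C}$.
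\end{lem}
\begin{proof}
The general member of each component of $\Delta$ has one node and no other singularity. So the covers that are worse than nodal have codimension at least $2$. By \eqref{nodal}, the boundary of $\overline{\M}_{g+1}$ pulls back to the reduced divisor $\Delta$. Mumford's relation $[\Delta]=12\lambda-\kappa$ therefore holds on the whole locus in $Q_{g+1}$ where the form is nowhere zero. Our family lies in this locus.

Let $D\subset C\times C$ be the divisor whose fiber over $q$ is $D_q$, and let $K$ be the relative canonical class. The class of $D$ is the sum of the two pullbacks of $\alpha^*\O(1)$, minus the diagonal. Thus
\[K^2=0,\qquad K\cdot D=4g-4,\qquad D^2=18-12+(2-2g)=8-2g.\]
The dualizing sheaf of the family pulls back to $\O(K+D)$, and $H^0(\omega_{C_q})=H^0(\omega_C(D_q))$. Therefore
\[\kappa=(K+D)^2=6g,\qquad \lambda=\tfrac12(K+D)\cdot D=g+2,\]
the second by Grothendieck--Riemann--Roch. So $12\lambda-\kappa=6g+24$.
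\end{proof}

\begin{prop}\label{comm}
For $g\geq1$, the operator $\dn\up-\up\dn$ acts on $M_g$ as
\[H_g=3\Bigl(2g+8-2|J|-\sum_{i\in I}(1-\epsilon_i)\Bigr).\]
\end{prop}
\begin{proof}
\emph{Step 1: cancellation away from the diagonal.}
Consider
\[T_+=Z_g\times_{Q_{g+1}}Z_g\qquad\text{and}\qquad T_-=Z_{g-1}\times_{Q_{g-1}}Z_{g-1}.\]
They parametrize diagrams $E_1,E_2\subset E'$ and $E''\subset E_1,E_2$, together with a form that is regular for each bundle. Let $Y_\pm\to T_\pm$ parametrize markings of the two covers defined by $E_1$ and $E_2$. Composition of correspondences gives classes $\gamma_\pm\in A_{N_g}(Y_\pm)$, where $\gamma_+$ induces $\dn\up$ and $\gamma_-$ induces $\up\dn$. Note that $Y_-$ is the stack $Y^2$ in genus $g-1$.

Let $T$ be the stack of full diagrams $E''\subset E_1,E_2\subset E'$. It is proper over $T_+$ and $T_-$. Over the locus $E_1\neq E_2$, both maps are isomorphisms of reduced stacks. Indeed, we must take $E''=E_1\cap E_2$ and $E'=E_1+E_2$, and we need only check that $f'$ is regular if and only if $f''$ is. This is clear when the two modifications are made at different points $w_1,w_2$. When $w_1=w_2$, we have $E''=sE'$ and $f'=sf''$ locally. If $f'$ is regular, then $f'(w_1)$ has two distinct multiple roots by (Z.2). Hence it is zero, and $f''$ is regular.

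Let $T^\circ\subset T_-$ be the dense open substack where $w_1,w_2,x_1,\ldots,x_m$ are distinct and $f''$ defines a smooth cover that is unbranched over all of them. Over $T^\circ$, the choice of a marking is \'etale. The fiber product $T_-$ is transverse there because $Z_{g-1}\to Q_{g-1}$ is smooth. The fiber product $T_+$ is transverse by \eqref{nodal}, applied to the two nodes of $\Gamma_{f'}$. So over $T^\circ$, both $\gamma_+$ and $\gamma_-$ equal the fundamental class of the locus where the two markings agree. Let $W$ be the closure of this locus over $T$.

Replace all classes by their sign parts. By Lemma \ref{generic}, the class $\gamma_-$ is the pushforward of $[W]$. By the same lemma, $\gamma_+$ differs from the pushforward of $[W]$ by a class supported on $\{E_1=E_2\}$. That locus is proper over $Y^0=X_g\times_{Q_g}X_g$. Hence $\dn\up-\up\dn$ is induced by a class in $A_{N_g}(Y^0)$.

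By Lemma \ref{generic} once more, it suffices to compute this class over the locus $Q^\circ$ of smooth covers that are unbranched over $x_1,\ldots,x_m$. The covers occurring in $W$ are singular, so only $\gamma_+$ contributes there.

\smallskip
\emph{Step 2: the off-diagonal entries.}
We compute $\gamma_+$ over $Q^\circ$ before taking its sign part. \'Etale locally on $Q^\circ$, the stack $\tilde Z_g$ is a disjoint union of copies $Z_\mu$ of the universal curve, indexed by the markings $\mu$. The map $Z_\mu\to X_{g+1}$ sends $q$ to $(C_q,\nu_q(\mu))$. Our class is the matrix whose entry $h_{\mu\mu'}$ is the degree over $Q^\circ$ of the refined intersection of $Z_\mu$ and $Z_{\mu'}$.

Suppose $\mu\neq\mu'$. Since $C_q$ has a single singular point, the intersection is supported where $\nu_q(\mu)=\nu_q(\mu')$. This happens only if $\mu'$ is obtained from $\mu$ by a transposition $\tau$ of the three sheets over one $x_i$. It then happens for exactly one $q$, namely the point over $x_i$ fixed by $\tau$. In the coordinates \eqref{nodal}, the stack $X_{g+1}$ is locally $y^2=(x_i-w)^2+\varepsilon$. The branches $Z_\mu$ and $Z_{\mu'}$ are $y=x_i-w$ and $y=-(x_i-w)$, which meet transversely. So $h_{\mu\mu'}=1$ in this case, and $h_{\mu\mu'}=0$ otherwise.

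\smallskip
\emph{Step 3: the row sums.}
The sum $\sum_{\mu'}h_{\mu\mu'}$ is the degree of the divisor $\beta_{+*}[\tilde Z_g]$ on a fiber of $Z_\mu\to Q^\circ$. Where the form is nowhere zero, this divisor is the pullback of $\Delta$, because $X_{g+1}\to Q_{g+1}$ is finite flat there and is \'etale over the generic points of $\Delta$. By Lemma \ref{degree}, each row sums to $6g+24$. The matrix is therefore
\[6g+24+\sum_{i=1}^m\sum_\tau(\tau-1),\]
where $\tau$ runs over the three transpositions of the sheets over $x_i$.

For $i\in I$, we have $\sum_\tau\tau=3\epsilon_i$. For $i\in J$, the sum of the transpositions is central in $\qq[S_3]$. It thus acts on ordered fibers in the same way as the sum of the transpositions in the $i^{\text{th}}$ factor of $\Sigma$, which is $-3$ on $M_g$. This gives the stated formula.
\end{proof}

\subsection{Descending from large genus}

\begin{thm}\label{descent}
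If $g\geq2$ and $|I|+2|J|\leq2g+7$, then $M_g=R_g+\up M_{g-1}$.
\end{thm}
\begin{proof}
By Corollary \ref{commute}, we have $H_{h+1}\up=\up(H_h+6)$. Proposition \ref{comm} and induction on $k$ give
\[\dn\up^k=\up^k\dn+k\,\up^{k-1}(H_h+3k-3)\qquad\text{on }M_h,\quad h\geq1.\]
In particular, $\dn\up^kM_{g-1}\subseteq\up^{k-1}M_{g-1}$. A second induction shows that, for $v\in M_g$,
\[\dn^k\up^kv\equiv k!\,H_g(H_g+3)\cdots(H_g+3k-3)\,v\pmod{\up M_{g-1}}.\]
The $\epsilon_i$ are commuting idempotents, so $H_g$ is diagonalizable. Its eigenvalues are at least $3(2g+8-2|J|-|I|)>0$. Hence the operator on the right is invertible. For large $k$, we have $\up^kv\in R_{g+k}$ by Proposition \ref{large}, so the left side lies in $R_g$ by Lemma \ref{taut}.
\end{proof}

\section{Generators for the Chow ring}\label{gens}

We now return to smooth curves and allow several marked points in one fiber. Let $\C^n$ be the $n^{\text{th}}$ fiber power of the universal curve over $\T_g$, so that $\T_{g,n}$ is the complement of the diagonals $\Delta_{ij}$. Let $R^*(\C^n)$ be the ring generated by $a$, the $z_i$, the $\psi_i$ and the $\Delta_{ij}$. It contains the pullback of $A^*(\T_g)$, which is generated by $a$ \cite[Theorem 1.1(1)]{CLhur}.

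These rings are closed under pullback and pushforward along diagonal maps and projections. For pushforward along a projection, observe that the relation $\Delta_{in}^2=-\psi_i\Delta_{in}$ writes any monomial as a pullback from $\C^{n-1}$ times either some $\Delta_{in}$ or a monomial in $z_n$ and $\psi_n$.

Let $\F\subset\C^3$ be the locus of triples whose sum is a fiber of $\alpha$. It is cut out by two successive divisors, and
\[[\F]=(z_1+z_2-\Delta_{12})(z_1+z_3-\Delta_{13}-\Delta_{23})\in R^*(\C^3).\]
Define
\[\overline\U_{I,J}=\C^I\times_{\T_g}\F^J\subset\C^{|I|+3|J|},\]
and let $\U_{I,J}$ be the open substack where the $|I|+|J|$ image points in $P$ are distinct. For $\ell\gg0$, the Chow ring of $\U_{I,J}$ is that of the locus of smooth covers in $X_g$.

\begin{lem}\label{strata}
If $|I|+2|J|\leq2g+7$, then $R^*(\C^{|I|+3|J|})\to A^*(\U_{I,J})$ is surjective.
\end{lem}
\begin{proof}
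The image of $\up$ restricts to zero on smooth covers. If $J=\varnothing$, Theorem \ref{descent} shows that $R_g$ surjects onto $A^*(\U_{I,J})$. The classes $a,a_2,a_2',c$ come from $\T_g$, and $\zeta_i=\psi_i+2z_i$, so the lemma holds.

If $J\neq\varnothing$, the theorem shows that $A^*(\U_{I,J})$ has no sign part. It is then spanned by classes that are fixed by a transposition in some factor $j$ of $\Sigma$. Such a class is pulled back along a double cover
\[\U_{I,J}\to\U_{I\cup\{j\},J\smallsetminus\{j\}}\]
that remembers just one point of the $j^{\text{th}}$ fiber. We conclude by induction on $|J|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $A^*(\C^n)=R^*(\C^n)$. Stratify $\C^n$ by the partition $\Pi$ of $\{1,\ldots,n\}$ that records which points have the same image in $P$. Let $I$ be the set of singletons of $\Pi$, and let $J$ be the set of its other blocks. Then $|I|+2|J|\leq n\leq2g+7$.

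Assigning to each element of each block in $J$ one of the three points of the corresponding ordered fiber defines a proper map $\phi\colon\overline\U_{I,J}\to\C^n$. The preimage of the stratum of $\Pi$ is $\U_{I,J}$, and the rest maps to the strata of coarser partitions. The finitely many maps $\phi$ together cover the stratum.

By Lemma \ref{strata}, the Chow groups of the stratum are spanned by restrictions of classes $\phi_*(\xi\cap[\overline\U_{I,J}])$ with $\xi\in R^*(\C^{|I|+3|J|})$. These classes lie in $R^*(\C^n)$, because $[\F]$ is tautological and $\phi$ is the restriction of a composition of projections and diagonal maps. Excision and induction over the strata give $A^*(\C^n)=R^*(\C^n)$. Finally, the $\Delta_{ij}$ restrict to zero on $\T_{g,n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mgn}]
Let $\C_g^n$ be the $n^{\text{th}}$ fiber power of the universal curve over $\M_g\smallsetminus\H_g$. The map $\C^n\to\C_g^n$ is proper, and its image is the trigonal locus. We must show that $R^*(\C^n)$ pushes forward to tautological classes.

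The stack $\F$ is irreducible of dimension $2g+2$. It maps bijectively onto the locus in $\C_g^3$ where $h^0(q_1+q_2+q_3)\geq2$. This degeneracy locus has the expected codimension $g-2$, so its class is tautological by the Porteous formula. On $\F\times_{\T_g}\C^n$, we have
\[z_i+z_{q_1}=\Delta_{iq_1}+\Delta_{iq_2}+\Delta_{iq_3},\qquad 2z_{q_1}=\Delta_{q_1q_2}+\Delta_{q_1q_3}-\psi_{q_1}.\]
So each $z_i$ is the pullback of a tautological class on $\C_g^{n+3}$. The same holds for $a$, since $2a$ is the pushforward of $(\psi+2z)z$ along one more copy of the curve.

The class $\psi_{q_1}$ has positive degree on the fibers of $\F\to\T_g$. So for $\xi\in R^*(\C^n)$, the pushforward of $\xi$ is a multiple of the pushforward of $\psi_{q_1}\xi$ from $\F\times_{\T_g}\C^n$. The latter is tautological by the projection formula. This proves the first statement.

For the second, $A^*(\H_{g,n})$ is generated by $\psi$ classes when $n\leq2g+6$ \cite[Corollary 1.5]{CLhyp}, and $[\H_g]$ is tautological on $\M_g$ \cite{Mumford}. Now apply excision.
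\end{proof}

\section{Holomorphic forms when $n=2g+8$}\label{forms}

\subsection{Construction of the form}
Let $\Q$ be the stack of pairs $(E,f)$ on a fixed $\pp^1$ with $\deg E=g+2$ and $\disc f\not\equiv0$. It is smooth by Lemma \ref{smooth}. Set
\[k_0=2,\qquad k_1=\Bigl\lfloor\frac{g+2}2\Bigr\rfloor,\qquad k_2=\Bigl\lceil\frac{g+2}2\Bigr\rceil,\qquad m_j=\chi(E(-k_j))=g+4-2k_j.\]
Thus $m_0=g$, while $(m_1,m_2)$ is $(2,2)$ for $g$ even and $(3,1)$ for $g$ odd. Note that $2(m_0+m_1+m_2)=2g+8$. Let $\Theta_j=\det R\Gamma(E(-k_j))$.

\begin{lem}\label{canonical}
There is an $\SL_2$-equivariant isomorphism $\omega_\Q\cong(\Theta_0\otimes\Theta_1\otimes\Theta_2)^{-2}$.
\end{lem}
\begin{proof}
The proof of Lemma \ref{smooth} gives $\omega_\Q=\det R\Gamma(\End E)\otimes\det R\Gamma(V(E))^{-1}$. So both sides are pulled back from the stack of vector bundles on $\pp^1$, whose Picard group is torsion free \cite{Larson}. Put $y=\pi_*(\frac14c_1(E)^2-c_2(E))$. By Grothendieck--Riemann--Roch, the determinants of cohomology of $E(-k_j)$, $\End E$ and $V(E)$ have first Chern classes
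\[\tfrac12m_ja+y,\qquad 4y,\qquad (g+4)a+10y.\]
Hence both sides have class $-(g+4)a-6y$. An isomorphism on the stack of bundles is unique up to a scalar. It is equivariant because $\SL_2$ has no nontrivial characters.
\end{proof}

For a general cover $C$, the bundle $E$ is balanced, so $H^1(E(-k_j))=0$. Choose a basis $s_1,\ldots,s_{m_j}$ of
\[H^0(E(-k_j))\subseteq H^0(C,\omega_C\otimes\alpha^*\O(2-k_j)).\]
Let $x$ be the coordinate on $\pp^1$. On $C^{2m_j}$, with points $p_\nu$ and $p_\nu'$ for $1\leq\nu\leq m_j$, define
\[\theta_j=\det\bigl(s_\mu(p_\nu)\bigr)\cdot\det\bigl(s_\mu(p_\nu')\bigr)\cdot\prod_\nu\bigl(x(p_\nu)-x(p_\nu')\bigr)^{k_j-2}.\]
This is a nonzero section of $\omega_C^{\boxtimes2m_j}$. The three bases also determine an element $\Omega$ of $\omega_\Q$, by Lemma \ref{canonical}. The product
\[(\theta_0\boxtimes\theta_1\boxtimes\theta_2)\otimes\Omega\]
is independent of the bases and is $\SL_2$-invariant. Contracting it with a generator of $\bigwedge^3\mathfrak{sl}_2$ gives a nonzero rational form $\sigma$ of top degree on $\T_{g,2g+8}$.

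\subsection{Regularity along the boundary}
Let $\overline{\mathcal A}$ be the smooth proper stack of twisted admissible triple covers with $b=2g+4$ ordered simple branch points \cite{ACV}, and let $\mathbb E$ be its Hodge bundle. We regard $\sigma$ as a rational section of $\omega_{\overline{\mathcal A}}\otimes\mathbb E^{\otimes(2g+8)}$.

\begin{prop}\label{regular}
The section $\sigma$ is regular on $\overline{\mathcal A}$.
\end{prop}
\begin{proof}
It suffices to work in codimension one. Suppose we have a map to $\Q$ from the spectrum of a discrete valuation ring $\Lambda$, with $E$ balanced at the generic point. Choose the $s_\mu$ to be a $\Lambda$-basis of $H^0(E(-k_j))$. Then $\Omega$ is a regular section of $\omega_\Q$: its order is twice the total length of the modules $H^1(E(-k_j))$. This proves regularity on the interior.

A boundary divisor corresponds to the collision of $r$ branch points, where $2\leq r\leq g+2$. Call the branch points $w_1,\ldots,w_b$, and fix the last three. Write the colliding ones as
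\[w_l=w_1+tu_l\quad(l\leq r),\qquad u_1=0,\quad u_2=1.\]
At the generic point of the divisor, the logarithmic canonical bundle is generated by
\[\eta=\frac{dt}t\wedge dw_1\wedge du_3\wedge\cdots\wedge du_r\wedge dw_{r+1}\wedge\cdots\wedge dw_{b-3}.\]
We must show that $\sigma/\eta$ has positive order in $t$, as a section of $\mathbb E^{\otimes(2g+8)}$. We compute along an arc on which $w_1=0$ and the remaining coordinates other than $t$ are general constants.

\smallskip
\emph{Step 1: a graded local model.}
The arc gives an admissible cover over $\Lambda=\cc[[t^{1/N}]]$ for some $N$. Its target has a tail, with coordinate $u=x/t$, that carries the $r$ colliding points. Contract the tail and take the Stein factorization. The result is a finite normal cover of the regular surface $\pp^1_\Lambda$. It is flat, and it is \'etale away from the branch sections, so it is a $\Lambda$-point of $\Q$.

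Near $x=t=0$, the branch curves $x=u_lt$ are invariant under scaling. The scaling action lifts to the cover after passing to a finite cover of $\cc^*$. So the germ of the cover comes from a $\qq$-graded algebra in which $\deg x=\deg t=1$. The trace zero part of this algebra has a homogeneous basis of degrees $e_1\geq e_2\geq0$. The dual basis $\phi_1,\phi_2$ of $E$ has degrees $-e_1,-e_2$, and $f$ has degree $0$. The discriminant is a constant multiple of $\prod_{l\leq r}(x-u_lt)$. Writing $\delta=e_1-e_2$, we get
\begin{equation}\label{weights}
r=2(e_1+e_2),\qquad e_1=\frac r4+\frac\delta2\leq\frac{g+2}4+\frac\delta2.
\end{equation}

\smallskip
\emph{Step 2: the order of $\Omega$.}
The tangent space $H^0(\N)$ of $\Q$ along the arc is a direct sum. There is a rank one summand for each $l>r$, on which $dw_l$ is a basis of the dual. The remaining summand $\N_0$ has rank $r$. It is the cokernel of the graded map $\End E\to V(E)$ near the origin.

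The generators of $V(E)$ have degrees $-v$, for $v=2e_1-e_2,\,e_1,\,e_2,\,2e_2-e_1$. Those of $\End E$ have degrees $-v'$, for $v'=0,0,\delta,-\delta$. The special fiber of $\N_0$ therefore has Hilbert series $(\sum T^{-v}-\sum T^{-v'})/(1-T)$. Differentiating at $T=1$, we find that the degrees of a homogeneous basis of $\N_0$ add up to $-B$, where
\[B=\sum_v\binom{v+1}2-\sum_{v'}\binom{v'+1}2=e_1^2+e_2^2+\delta^2+\frac r2.\]

A variation of $f$ of degree $e$ moves each root of the discriminant by a constant times $t^{e+1}$. So $dw_1\wedge\cdots\wedge dw_r$ takes a value of order $r-B$ on this basis. A generator of $\omega_\Q$ is thus a unit times $t^{B-r}dw_1\wedge\cdots\wedge dw_b$. Since $dw_1\wedge\cdots\wedge dw_{b-3}=\pm t^{r-1}\eta$, the factor $\Omega$ contributes at least $B-1$ to the order of $\sigma/\eta$.

\smallskip
\emph{Step 3: the poles of the $\theta_j$.}
The special fiber of the admissible cover is reduced. The order of a section of a tensor power of $\mathbb E$ is therefore the least of its orders at the generic points of the special fiber of the corresponding fiber power. At such a generic point, some marked points lie over the tail, and the others contribute no pole.

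Over the tail, each $s_\mu$ is a series with coefficients in $\Lambda$ in the differentials $x^{l-1}\phi_i\,dx$, for $l\geq1$ and $i=1,2$. By homogeneity, such a differential has order at least $l-e_i$. Only products of distinct differentials survive in a determinant. So each determinant has a pole of order at most
\[G=\sum_{i=1}^2\sum_{l\geq1}(e_i-l)_+.\]
If $\vartheta$ is the fractional part of $e\geq0$, then $2\sum_{l\geq1}(e-l)_+=e^2-e+\vartheta(1-\vartheta)$. Hence $\theta_0$ has a pole of order at most
\[2G\leq e_1^2+e_2^2-\frac r2+\frac12.\]
Let $L$ be a bound for the order of the pole of $\theta_1\boxtimes\theta_2$. Then $\sigma/\eta$ has order at least
\begin{equation}\label{order}
B-1-2G-L\geq\delta^2+r-\tfrac32-L.
\end{equation}
If $e_1\leq1$, we may take $L=0$, and \eqref{order} is positive. Assume $e_1>1$, and write $L=4(e_1-1)+L'$. By \eqref{weights}, the right side of \eqref{order} equals
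\begin{equation}\label{final}
(\delta-1)^2+\tfrac32-L'.
\end{equation}

Suppose first that $g\geq4$. Expand the determinants in $\theta_j$, and consider the factors of one term that involve the pair $p_\nu,p_\nu'$. If exactly one of the two points lies over the tail, their product has a pole of order at most $e_1-1$. If both do, the pole has order at most $2(e_1-1)-(k_j-2)$. We may therefore take
\[L'=m_1(e_1+1-k_1)_++m_2(e_1+1-k_2)_+.\]
For $g\neq5$, we have $k_j-\frac{g+2}4\geq\frac32$ for $j=1,2$, so \eqref{weights} gives $L'\leq2(\delta-1)_+$. For $g=5$, it gives $L'\leq3(\frac\delta2-\frac14)_++(\frac\delta2-\frac54)_+$. In both cases,
\[L'\leq\max\bigl(0,\ 2\delta-2,\ \tfrac32\delta-\tfrac34\bigr).\]
Thus \eqref{final} is at least the smallest of
\[(\delta-1)^2+\tfrac32,\qquad(\delta-2)^2+\tfrac12,\qquad\bigl(\delta-\tfrac74\bigr)^2+\tfrac3{16},\]
all of which are positive.

If $g=3$, then $k_1=2$, so $\theta_1$ is a product of two determinants. We may take $L=2G+(e_1-1)+(e_1-2)_+$. Since $e_1+e_2\leq\frac52$, this gives
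\[L'=3(e_1-2)_++2(e_2-1)_+-(e_1-1)\leq\tfrac14.\]
If $g=2$, then $k_1=k_2=2$ and $e_1+e_2\leq2$. We may take $L=4G=4(e_1-1)$, so $L'=0$. In both cases \eqref{final} is positive.
\end{proof}

\subsection{Consequences for Chow groups}

\begin{proof}[Proof of Theorem \ref{sharp}]
The Hodge norm of a regular section of $\mathbb E$ grows at most logarithmically near the boundary. By Proposition \ref{regular}, the form $\sigma$ is therefore square integrable. A square integrable rational form of top degree is holomorphic on every smooth projective model $Y$ of $\T_{g,2g+8}$. The dimension of $Y$ is $(2g+1)+(2g+8)=4g+9$.

For the second statement we use the argument of Bloch and Srinivas \cite{BS}. By excision we may shrink $U$. So we may assume that $U$ is a smooth variety and that forgetting points defines a flat morphism $\phi\colon U\to Y$. Choose a smooth projective compactification $\overline U$ to which $\phi$ extends.

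Suppose that $A^{4g+9}(U)$ is countable. Choose a countable algebraically closed field $k\subset\cc$ over which these varieties and maps are defined, along with cycles spanning $A^{4g+9}(U)$. The fiber of $\phi$ over a point of $Y(\cc)$ that is generic over $k$ is then rationally equivalent to a cycle $\xi$ defined over $k$. Extension of the ground field is injective on rational Chow groups, so this equivalence holds over $k(Y)$. Spreading it out, we find that the graph of $\phi$ in $Y\times\overline U$ is rationally equivalent to
\[Y\times\overline\xi+\Gamma_1+\Gamma_2,\]
where $\Gamma_1$ is supported over a divisor of $Y$ and $\Gamma_2$ is supported on $Y\times(\overline U\smallsetminus U)$.

Apply these correspondences to $\sigma\in H^{4g+9,0}(Y)$. The first gives zero for degree reasons. The second gives zero because $\sigma$ vanishes on any variety of dimension less than $4g+9$. The third gives a class that restricts to zero on $U$. Hence $\phi^*\sigma$ vanishes in $H^{4g+9}(U,\cc)$. This is impossible, because the holomorphic forms on $\overline U$ inject into the cohomology of any dense Zariski open subset.
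\end{proof}

\begin{proof}[Proof of Corollary \ref{tfae}]
If $n\geq2g+8$, then Theorem \ref{sharp} rules out each of (2)--(5). Suppose that $n\leq2g+7$. Theorem \ref{main} gives (3) and (4).

On the simply branched locus, $a=0$ \cite{PV}. On $\T^s_{g,n}$, the ramification class $\psi_i+2z_i$ and the branch class $2a+(2g+4)z_i$ also vanish. So all the generators vanish, which gives (5).

For (2), fix a balanced bundle $E$, so that $h^0(V(E))=2g+8$. Consider the irreducible variety of forms $f$ defining smooth covers, together with $n$ points of $\Gamma_f$. It dominates $\T_{g,n}$. The forms restrict to a space of dimension $2g+7$ on $\Gamma_f$, so $n$ general points of $\Gamma_f$ impose independent conditions on them. Hence this variety is birational to a vector bundle over an open subset of $(\pp E)^n$, and so it is rational.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} D.~Abramovich, A.~Corti and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

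\bibitem{BST} M.~Bhargava, A.~Shankar and J.~Tsimerman, \emph{On the Davenport--Heilbronn theorems and second order terms}, Invent. Math. \textbf{193} (2013), 439--499.

\bibitem{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem{BV} M.~Bolognesi and A.~Vistoli, \emph{Stacks of trigonal curves}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3365--3393.

\bibitem{CLhur} S.~Canning and H.~Larson, \emph{Chow rings of low-degree Hurwitz spaces}, arXiv:2110.01059.

\bibitem{CLhyp} S.~Canning and H.~Larson, \emph{The rational Chow rings of moduli spaces of hyperelliptic curves with marked points}, arXiv:2207.10873.

\bibitem{CLstable} S.~Canning and H.~Larson, \emph{On the Chow and cohomology rings of moduli spaces of stable curves}, arXiv:2208.02357.

\bibitem{CFG} F.~Cl\'ery, C.~Faber and G.~van der Geer, \emph{Concomitants of ternary quartics and vector-valued Siegel and Teichm\"uller modular forms of genus three}, Selecta Math. (N.S.) \textbf{26} (2020).

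\bibitem{Deopurkar} A.~Deopurkar, \emph{Compactifications of Hurwitz spaces}, Int. Math. Res. Not. (2014), 3863--3911.

\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{FK} M.~Finkelberg and A.~Kuznetsov, \emph{Global intersection cohomology of quasimaps' spaces}, Internat. Math. Res. Notices (1997), 301--328.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{KO} D.~Kazhdan and A.~Okounkov, \emph{L-function genera and applications}, arXiv:2311.17747.

\bibitem{Larson} H.~Larson, \emph{The intersection theory of the moduli stack of vector bundles on $\pp^1$}, Canad. Math. Bull. \textbf{66} (2023), 359--379.

\bibitem{survey} H.~Larson, \emph{Chow rings, cohomology rings, and point counts of moduli spaces of curves}, arXiv:2606.29656.

\bibitem{Miranda} R.~Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. \textbf{107} (1985), 1123--1158.

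\bibitem{Mumford} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, Arithmetic and geometry, Vol.~II, Birkh\"auser, 1983, 271--328.

\bibitem{Nakajima} H.~Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann. of Math. \textbf{145} (1997), 379--388.

\bibitem{PV} A.~Patel and R.~Vakil, \emph{On the Chow ring of the Hurwitz space of degree three covers of $\pp^1$}, arXiv:1505.04323.

\bibitem{Rennemo} J.~V.~Rennemo, \emph{Homology of Hilbert schemes of points on a locally planar curve}, arXiv:1308.4104.

\end{thebibliography}
\end{document}
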